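# Ergodic measures with prescribed multifractal spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inverse problem of multifractal analysis for ergodic measures. Let $f$ be an upper semicontinuous function with compact domain, on which $0\le f(\alpha)\le\alpha$, and suppose that $f(h)=h>0$. We prove that every ergodic system of entropy $h$ is isomorphic to a finite-alphabet process whose multifractal spectrum is $f$ and whose $L^q$-spectrum is the concave conjugate of $f$. The function $f$ need not be concave. This characterises the finite $L^q$-spectra in each isomorphism class of positive finite entropy, and gives ergodic measures of $x\mapsto dx \bmod 1$ with prescribed spectrum. We also prove a uniform version of the Jewett–Krieger theorem: every ergodic system of finite entropy $h$ has a strictly ergodic model in which all words of length $n$ have measure $e^{-nh+o(n)}$.

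## 1. Introduction

An ergodic system of finite entropy $h$ can be represented as a stationary process on a finite alphabet in many ways. In each representation, the Shannon–McMillan–Breiman theorem shows that a typical word of length $n$ has measure $e^{-nh+o(n)}$. The theorem says nothing about the remaining words. These are the subject of *multifractal analysis*, which measures the set of points where the measure decays at any other given rate.

For Gibbs measures the resulting spectrum is concave and analytic, and is determined by a pressure function [PW97]. Much less is known about the spectra of general ergodic measures. In this paper we ask which spectra they can have, and whether the answer depends on the isomorphism class of the measure.

### 1.1. Local entropies and $L^q$-spectra

By a *system* we mean an invertible ergodic measure-preserving transformation of a non-atomic standard probability space. By a *process* we mean an ergodic shift-invariant probability measure $\mu$ on $\mathcal A^{\mathbb Z}$, with $\mathcal A$ finite.

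Let $\Sigma_\mu$ be the support of $\mu$ and let $\Sigma_\mu^+\subset\mathcal A^{\mathbb N}$ be its one-sided projection. Two one-sided sequences are at distance $e^{-n}$ if their longest common prefix has length $n$. The *multifractal spectrum* of $\mu$ is
$$
f_\mu(\alpha)=\dim_H\Big\{x\in\Sigma_\mu^+:\lim_{n\to\infty}-\tfrac1n\log\mu[x_1\cdots x_n]=\alpha\Big\},
$$
where $\dim_H\varnothing=-\infty$. The limit is called the *local entropy* at $x$. The *$L^q$-spectrum* is
$$
\tau_\mu(q)=\liminf_{n\to\infty}-\frac1n\log\sum_{|w|=n,\ \mu[w]>0}\mu[w]^q .
$$
We write $f^*(q)=\inf_\alpha(q\alpha-f(\alpha))$ for the concave conjugate. The *multifractal formalism* holds if $f_\mu=\tau_\mu^*$.

A process of entropy $h$ on $d$ letters always satisfies $f_\mu(\alpha)\le\min\{\alpha,\log d\}$ whenever the level set is non-empty, and $f_\mu(h)=h$. This suggests the following class.

**Definition.** A function $f\colon\mathbb R\to\mathbb R\cup\{-\infty\}$ is *admissible* if it is upper semicontinuous, its domain $\operatorname{dom}f=\{f>-\infty\}$ is compact, and $0\le f(\alpha)\le\alpha$ on $\operatorname{dom}f$.

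### 1.2. The inverse problem

The inverse problem asks for a measure with a given spectrum; see [Seu20] for a survey. After work of Buczolich and Seuret [BuS14], Barral [Bar15] realised every possible $L^q$-spectrum by a measure on $\mathbb R^d$ satisfying the multifractal formalism. Barral and Seuret [BaS20] later constructed fully supported examples.

Barral also realised upper semicontinuous functions as the spectrum of *lower* local dimensions. He notes that his method gives the spectrum of exact local dimensions only when $f$ is concave or when $f(\alpha)=\alpha$ on its domain.

These constructions do not provide invariance under an expanding map. Ergodicity is a genuine restriction, since it forces the spectrum to touch the diagonal [ScS13]. On the dynamical side, Kucherenko and Quas [KQ22] and Hou, Lin and Tian [HLT26] prescribe pressure functions and concave spectra of Birkhoff averages. There the object constructed is a continuous potential, rather than an invariant measure with given local entropies. Takens and Verbitskiy [TV02] showed that taking the supremum of Rényi entropies over partitions gives no new isomorphism invariant, but this does not say which values occur for a single generator.

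### 1.3. Statement and discussion of main results

Our main result solves the inverse problem for admissible functions inside each isomorphism class of positive finite entropy.

**Theorem A.** *Let $X$ be a system of entropy $0<h<\infty$, let $f$ be admissible with $f(h)=h$, and let $d$ be an integer with $\log d>\max f$. Then there is a process $\mu$ on $d$ letters, isomorphic to $X$, such that*
$$
f_\mu=f\qquad\text{and}\qquad\tau_\mu=f^*.
$$
*The limit defining $\tau_\mu(q)$ exists for every $q\in\mathbb R$, and $\Sigma_\mu$ contains no periodic point.*

For $L^q$-spectra this gives a complete characterisation.

**Corollary B.** *Let $X$ be a system of entropy $0<h<\infty$ and let $\tau\colon\mathbb R\to\mathbb R$. The following are equivalent.*

1. *$\tau=\tau_\mu$ for some process $\mu$ isomorphic to $X$.*
2. *$\tau$ is concave, $\tau(1)=0$, $\tau(q)\le h(q-1)$ for all $q$, and $\tau^*\ge0$ wherever it is finite.*

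*In this case $\mu$ can be chosen to satisfy the multifractal formalism.*

Theorem A transfers to the circle, where spectra are defined using Euclidean balls.

**Corollary C.** *Let $d\ge2$ and let $g$ be admissible, with $\max g<1$ and $g(\kappa)=\kappa$ for some $\kappa>0$. Then $x\mapsto dx\bmod1$ has an ergodic measure whose spectrum of exact local dimensions is $g$ and whose $L^q$-spectrum is $g^*$. Its natural extension can be taken to be any given system of entropy $\kappa\log d$.*

Compared with [Bar15], the measure is ergodic, and the exact spectrum is prescribed without any concavity assumption.

The Jewett–Krieger theorem [Jew70, Kri72] gives each system of finite entropy a strictly ergodic subshift model, in which the ergodic theorem holds uniformly. The Shannon–McMillan–Breiman theorem need not hold uniformly in such a model: a strictly ergodic subshift of positive entropy can have zero correlation entropy [Špi16]. We show that both theorems can be made uniform at once.

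**Theorem D.** *Let $X$ be a system of entropy $0\le h<\infty$, and let $\log d>h$. Then $X$ is isomorphic to the invariant measure $\mu$ of a strictly ergodic subshift on $d$ letters such that*
$$
\lim_{n\to\infty}\ \max_{|w|=n,\ \mu[w]>0}\Big|-\frac1n\log\mu[w]-h\Big|=0 .
$$

The proofs have two independent parts.

- In Section 3 we construct a Bernoulli process with the required spectra. We iterate random substitutions which permute a multiset of blocks, and insert rare words carrying the exceptional local entropies.
- In Section 4 we show that a zero-entropy extension of such a process can be coded so that the measure of *every* word changes by only a subexponential factor.

Sinai's factor theorem joins the two parts.

Several ingredients have precedents. Permutations of blocks were used to construct strictly ergodic systems by Grillenberger [Gri73], and Bernoulli ones by Grillenberger and Shields [GS75]. Cylinder measures of random substitutions are estimated through the production probabilities of inflation words in [MR24]. The use of a Sturmian coordinate to fix an average is taken from [KQ22]. Section 4 follows the usual pattern of tower constructions [DGS76], and uses random binning as in [Cov75].

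### 1.4. Further work

We list some cases which our results leave open.

1. Does Theorem A hold when $h=0$, or when $\log d=\max f$? Our proof needs a Bernoulli factor and Krieger's embedding theorem.
2. Can unbounded domains and the value $\alpha=\infty$ be allowed, as in [Bar15]?
3. Which spectra occur for strictly ergodic subshifts? Unless the exceptional words are omitted, the supports in Section 3 are not minimal.

## 2. Preliminaries

We fix notation in Section 2.1 and state the classical results that we use in Section 2.2. Section 2.3 treats random concatenations of words. In Section 2.4 we introduce a relation between processes which preserves both spectra.

### 2.1. Symbolic notation

We write $\mathcal L(\mu)$ for the set of words of positive measure, and $\mathcal L^n(\mu)$ for those of length $n$. The restriction of a sequence $x$ to an interval $J$ is $x_J$. A *prefix code* is a set of non-empty words, none of which is a prefix of another.

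Error terms $o(n)$ in estimates for words of length $n$ are uniform in the word. We take them to be non-decreasing in $n$, so that they also apply to shorter words.

### 2.2. Results from ergodic theory

A process is *Bernoulli* if it is isomorphic to an i.i.d. process. The first three facts can be found in [Orn74, Shi96], and the last is from [Kri82].

- **(F1)** If $\nu$ is Bernoulli and $\epsilon>0$, then every process with the same entropy that is sufficiently weak\* close to $\nu$ lies within $\epsilon$ of $\nu$ in the $\bar d$-metric. This metric is complete, entropy is $\bar d$-continuous, and $\bar d$-limits of Bernoulli processes are Bernoulli.
- **(F2)** (Sinai.) A Bernoulli process of entropy $h$ is a factor of every system of entropy $h$.
- **(F3)** (Strong Rokhlin lemma.) Given a system $(X,m,T)$, a finite partition, $n\in\mathbb N$ and $\epsilon>0$, there is a set $F$, independent of the partition, such that $F,\dots,T^{n-1}F$ are disjoint and have total measure greater than $1-\epsilon$.
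- **(F4)** (Krieger.) A subshift with no periodic points and entropy less than $\log d$ is conjugate to a subshift on $d$ letters.

### 2.3. Concatenation processes

Let $\pi$ be a fully supported probability vector on a countable prefix code, whose elements we call *tiles*. Suppose that $\sum\pi(t)|t|^2<\infty$, and put $\Lambda=\sum\pi(t)|t|$. The *concatenation process* of $\pi$ is the stationary process obtained by concatenating independent tiles with law $\pi$. The measure of a word is $\Lambda^{-1}$ times the expected number of its occurrences that start in the first tile of such an independent sequence.

**Lemma 2.1.** *If the tile lengths have greatest common divisor $1$, then the concatenation process is Bernoulli and has entropy $H(\pi)/\Lambda$.*

*Proof.* The current tile and the position within it form a stationary, irreducible and aperiodic Markov chain, whose entropy is $H(\pi)/\Lambda$. Such a chain is absolutely regular [Bra05]. Hence the letter process is weak Bernoulli, and therefore Bernoulli [FO70].

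By the prefix property, the states at times $1,\dots,n$ are determined by the letters at those times and the states at times $1$ and $n$. A single state has finite entropy by the moment assumption. So the two processes have equal entropy. ∎

### 2.4. Tempered measures and uniform lifts

A process $\nu$ is *tempered* if there is a constant $C$ such that
$$
\log\frac{\nu[v]}{\nu[w]}\le C(n-|v|)+o(n)
$$
whenever $v$ is a subword of $w\in\mathcal L^n(\nu)$.

Let $\psi\colon\Sigma_\mu\to\Sigma_\nu$ be a sliding block code carrying $\mu$ to $\nu$. We call $\mu$ a *uniform lift* of $\nu$ if
$$
\log\mu\big[x_{[1,n]}\big]=\log\nu\big[(\psi x)_{[1,n]}\big]+o(n)\qquad\text{uniformly in }x\in\Sigma_\mu .
$$

**Lemma 2.2.** *Let $\nu$ be tempered.*

(a) *If $\mu$ is a uniform lift of $\nu$, then $\mu$ is tempered and $f_\mu=f_\nu$. For each $q$, the sums defining $\tau_\mu(q)$ and $\tau_\nu(q)$ agree up to a factor $e^{o(n)}$.*

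(b) *If $\psi$ is a conjugacy, then $\mu$ is a uniform lift of $\nu$.*

*Proof.* (a) Temperedness of $\mu$ follows from the definitions. Let $r$ be the radius of $\psi$, and say that $x_{[1,n]}$ and $(\psi x)_{[1,n]}$ are *matched*. Since $\psi$ is onto, every word of either language has a match.

A word of $\mathcal L^n(\mu)$ has boundedly many matches. The words matched with $v\in\mathcal L^n(\nu)$ have total measure at most $\nu[v_{[r+1,n-r]}]\le e^{o(n)}\nu[v]$, and each has measure $e^{o(n)}\nu[v]$. So there are at most $e^{o(n)}$ of them. This proves the claim about sums.

The points $x$ and $\psi x$ have the same local entropy. Hence replacing each cylinder by its matches turns a cover of a level set of either measure into a cover of the corresponding level set of the other. Thus $f_\mu=f_\nu$.

(b) If $r$ bounds the radii of $\psi$ and $\psi^{-1}$, then
$$
\nu\big[(\psi x)_{[1-r,n+r]}\big]\le\mu\big[x_{[1,n]}\big]\le\nu\big[(\psi x)_{[1+r,n-r]}\big].
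$$
The claim follows since $\nu$ is tempered. ∎

## 3. Bernoulli measures with prescribed spectrum

Throughout this section, $f$ is admissible and $f(h)=h>0$. In Section 3.1 we define the words which carry the exceptional local entropies. We build a Bernoulli process containing them in Section 3.2, estimate all of its cylinders in Section 3.3, and compute its spectra in Section 3.4. The constants $C$ and $K$ depend only on $f$.

### 3.1. Excursions

A *mechanical word* of slope $\theta\in[0,1]$ is a finite subword of a sequence $\lfloor\theta i+\rho\rfloor-\lfloor\theta(i-1)+\rho\rfloor$. If it has length $n$, then its sum is within $1$ of $\theta n$. There are $O(n^4)$ mechanical words of length $n$ over all slopes, since the word is constant on each face of an arrangement of $O(n^2)$ lines in the $(\theta,\rho)$-square.

Fix an integer $b\ge2$ with $\log b\ge\max f$. For $0\le\beta\le\log b$, let $\mathcal H_\beta$ be the set of words over $\{0,\dots,b\}\times\{0,1\}$ with the following two properties:

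- the indicator of the non-zero letters in the first coordinate is mechanical of slope $\beta/\log b$;
- the second coordinate is a subword of the Fibonacci word.

The second coordinate serves only to exclude periodic points. The set $\mathcal H_\beta$ is closed under taking subwords and has $O((n+1)^5e^{\beta n})$ words of length $n$. Each of its words has at least $b^{-2}e^{\beta j}$ extensions by $j$ letters on a given side.

Put $A=\max\operatorname{dom}f$. For $\alpha\in\operatorname{dom}f$, let $Y_\alpha$ consist of the pairs $(y,z)$ of words of equal length with $y\in\mathcal H_{f(\alpha)}$ and $z$ mechanical of slope $\alpha/A$. We regard these as words over a product alphabet $\mathcal Y$, and set $Y=\bigcup_\alpha Y_\alpha$.

Give a letter $(y,z)\in\mathcal Y$ the *cost* $Az$, and extend the cost $c$ additively to words. Then
$$
\big|c(u)-\alpha|u|\big|\le A\qquad(u\in Y_\alpha).\tag{3.1}
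$$
There are $O((n+1)^9)$ choices for the two mechanical words and the Fibonacci coordinate. A choice arising from $\alpha$ corresponds to at most $be^{nf(\alpha)}$ words. Therefore, for each $q\in\mathbb R$,
$$
\sum_{u\in Y,\ |u|=n}e^{-qc(u)}\le C_q(n+1)^9e^{-nf^*(q)}.\tag{3.2}
$$
Note that $f^*(1)=0$.

A *filler* is a word of $\mathcal H_h$, written in a new alphabet disjoint from $\mathcal Y$ in which every letter has cost $h$. An *excursion* is a non-empty word
$$
\xi=uv,\qquad u\in Y,\quad v\text{ a filler},\quad|u|^2\le|\xi| .
$$
We call $u$ the *core* of $\xi$; it may be empty. The long filler keeps the cores far apart, which is what will allow $f$ to be non-concave.

On the excursions of length $\ell$, define the probability vector $\gamma_\ell(\xi)=e^{-c(\xi)}/Z_\ell$.

**Lemma 3.1.** *There is a constant $K$ with the following properties.*

(a) $|\log Z_\ell|\le K\log(\ell+1)$.

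(b) *The $\gamma_\ell$-probability that a word $s$ occurs at a given position is at most $K\ell^{30}e^{-c(s)}$.*

(c) *Let $n\ge2$, and let $s$ be a subword of an excursion of length $\ell$, with $|s|\le n$. Put $\ell'=\min\{\ell,n^3\}$. Then the $\gamma_{\ell'}$-probability of beginning with $s$ is at least $e^{-c(s)-K\sqrt n}$. If $s$ is a suffix of the given excursion, the same bound holds for ending with $s$.*

*Proof.* By (3.2), the sum of $e^{-c(s)}$ over all length-$n$ subwords of excursions is $O((n+1)^{15})$. Excursions with empty core give $Z_\ell\ge b^{-2}$. This proves (a). Part (b) follows by summing separately over the words to the left and to the right of $s$.

For (c), write $s=u'v'$, where $u'$ comes from the core and $v'$ from the filler. Then $|u'|^2\le\ell'$. So every extension of $v'$ to the right, up to total length $\ell'$, gives an excursion. These have total probability at least $b^{-2}e^{-c(s)}/Z_{\ell'}$.

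If $s$ is a suffix and $u'$ is empty, we extend to the left instead. If $s$ is a suffix and $u'$ is non-empty, then $s$ contains the whole filler. Hence $\ell\le2n$ and $\ell'=\ell$, and the original excursion has cost at most $c(s)+A\sqrt{2n}$. ∎

Our alphabet consists of $\mathcal Y$, the filler alphabet, a marker $*$ of cost $0$, and a further set $\mathcal A_0$. All words below are subwords of concatenations of letters of $\mathcal A_0$ and words $*\xi*$.

A *run* in such a word $w$ is a maximal subword consisting of letters of $\mathcal Y$. Every run belongs to $Y$. A run of length $j$ other than the last is followed within $w$ by at least $j^2-j$ filler letters. Thus
$$
\text{every run of }w\text{ other than the last has length at most }\sqrt{|w|}.\tag{3.3}
$$
Let $u(w)$ be the last run of $w$, or the empty word if there is none. Define
$$
I(w)=c(u(w))+h\big(|w|-|u(w)|\big).
$$

**Proposition 3.2.** *There is a Bernoulli process $\nu$ of entropy $h$, whose words have the form just described, such that $Y\subset\mathcal L(\nu)$, the support $\Sigma_\nu$ has no periodic points, and*
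$$
-\log\nu[w]=I(w)+o(n)\qquad(w\in\mathcal L^n(\nu)).\tag{3.4}
$$
*There is also a Bernoulli process of entropy $h$, with uniquely ergodic support, for which $-\log\nu[w]=hn+o(n)$.*

The second process is obtained by omitting the excursions from the construction of the first, so we treat them together.

### 3.2. Construction of the measure

Put $R=33$. At level $k$ we have an integer $L_k$, a finite set $W_k$ of words called *blocks*, and the set of tiles
$$
\mathcal T_k=W_k\cup\{*\xi*:|\xi|\ge L_k\}.
$$
We also have a fully supported probability vector $\pi_k$ on $\mathcal T_k$ such that
$$
\pi_k(*\xi*)=\ell^{-R}\gamma_\ell(\xi),\qquad\ell=|\xi|.
$$
Let $N_k$ be the least length of a block, let $\Lambda_k$ be the mean length of a tile, and put
$$
\iota_k(t)=-\log\pi_k(t)-h|t| .
$$
We maintain three properties.

- **(I1)** $\mathcal T_k$ is a prefix code, and all blocks have length at most $2N_k$.
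- **(I2)** $\sum_t\pi_k(t)\iota_k(t)=0$.
- **(I3)** There are blocks $w^0,w^1$ with $|w^1|=|w^0|+1$, and blocks $w^+,w^-$ with $\iota_k(w^+)>\iota_k(w^-)$.

By Lemma 2.1, the concatenation process $\nu_k$ of $\pi_k$ is then Bernoulli with entropy exactly $h$.

**Level zero.** Take $\mathcal A_0=\{0,\dots,D-1\}$ with $D\ge3$ and $\log D>2h$. Let $W_0=\{00,1,2,\dots,D-1\}$. Consider the segment of probability vectors on $W_0$ from the uniform vector to the point mass at the letter $1$. Entropy minus $h$ times mean length is positive at the first end and negative at the second.

If $L_0$ is large, this remains true after the excursions are added. So (I2) holds at an interior point of the segment. There the letters $1$ and $2$ have different probabilities, which gives (I3).

We also require $\sum_{\ell\ge L_0}(\ell+2)\ell^{-R}\le\frac12$. Since $L_k$ will increase, this gives $N_k/2\le\Lambda_k\le3N_k$ at every level.

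**The inductive step.** We first choose a small $\epsilon\in(0,2^{-k})$, and then a large integer $L=L_{k+1}\ge\max\{N_k,2L_k\}$. Put $M=L^{R+1}$. In this step, $o(1)$ refers to $L\to\infty$.

The *type* of a block is the block itself, and the type of $*\xi*$ is the integer $|\xi|$. We also regard $\pi_k$ as a probability vector on types. A type is *retained* if it is a block or an integer less than $L$. For $\sigma=\pm1$, let $\pi^\sigma$ be obtained from $\pi_k$ by moving mass $\sigma\epsilon$ from $w^-$ to $w^+$.

For $\sigma=\pm1$ and $j\in\{0,1\}$, form a multiset $a^{\sigma,j}$ as follows. Take $\lfloor M\pi_k(\theta)\rfloor$ copies of each retained type $\theta$, move $\sigma\lfloor\epsilon M\rfloor$ copies from $w^-$ to $w^+$, and add one copy of $w^j$. The four multisets are distinct and have the same size $M'=M(1+o(1))$. Moreover, $a^{\sigma,j}/M'\to\pi^\sigma$ in $\ell^1$. For $\epsilon$ small and $L$ large, each of them satisfies
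$$
\frac12\le\frac{a(\theta)}{M'\pi_k(\theta)}\le2\quad\text{and}\quad a(\theta)\ge L\qquad\text{for every retained }\theta.\tag{3.5}
$$

Let $\lambda\in[\frac14,\frac34]$ be a parameter. We generate a random word in four steps.

1. Choose $\sigma=1$ with probability $\lambda$, and choose $j$ independently and uniformly.
2. Order $a^{\sigma,j}$ uniformly at random.
3. Replace each integer $\ell$ independently by $*\xi*$, where $\xi$ has law $\gamma_\ell$.
4. Concatenate the resulting tiles.

Let $W_{k+1}$ be the set of outcomes. On $W_{k+1}$, let $\pi_{k+1}$ be the law of this word multiplied by $1-\sum_{\ell\ge L}\ell^{-R}$.

Every new block consists of exactly $M'$ tiles of retained types, so $\mathcal T_{k+1}$ is a prefix code. The length of a new block depends only on $(\sigma,j)$ and equals $M(\Lambda_k+O(\epsilon)+o(1))$, where the implied constant depends on $k$. Changing $j$ changes the length by one. This gives (I1), the first half of (I3), and
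$$
L_{k+1}\le M'\le N_{k+1}\le6M'N_k\le12L_{k+1}^{R+2}.\tag{3.6}
$$

Next we choose $\lambda$. Let $\Delta^\sigma$ be the entropy of $\pi^\sigma$ on tiles minus $h$ times its mean length. By (I2),
$$
\Delta^\sigma=\sigma\epsilon\big(\iota_k(w^+)-\iota_k(w^-)\big)+O(\epsilon^2).
$$
For small $\epsilon$, the numbers $\Delta^{1}$ and $-\Delta^{-1}$ are therefore positive, at most $1/L_k$, and within a factor less than $2$ of each other.

A new block $w$ built from the multiset $a$ and the excursions $\xi_1,\xi_2,\dots$ satisfies
$$
-\log\pi_{k+1}(w)=\log\frac{M'!}{\prod_\theta a(\theta)!}-\sum_i\log\gamma_{|\xi_i|}(\xi_i)+O(1).
$$
There are $O(L)$ retained types. By Stirling's formula, (3.5) and dominated convergence, the first term is $M$ times the entropy of $\pi^\sigma$ on types, up to $o(M)$.

The second term lies in $[0,CM/L_k]$, by Lemma 3.1(a). Its conditional mean given $\sigma$ is $M\sum_{\ell\ge L_k}\ell^{-R}H(\gamma_\ell)+o(M)$. Consequently the conditional mean of $\iota_{k+1}(w)$ given $\sigma$ is $M(\Delta^\sigma+o(1))$, and
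$$
|\iota_{k+1}(w)|\le C|w|/L_k\qquad(w\in W_{k+1}).\tag{3.7}
$$

The two conditional means have opposite signs, which completes (I3). The excursion tiles contribute $O(1)$ to the sum in (I2). So that sum is negative for $\lambda=\frac14$ and positive for $\lambda=\frac34$. We choose $\lambda$ to make it zero.

**Passing to the limit.** As $L\to\infty$ and then $\epsilon\to0$, the law of any fixed number of consecutive level-$k$ tiles in a random block tends in total variation to a product of copies of $\pi_k$. By (3.5), the law of each single tile is bounded by $2\pi_k$. The proportion of positions lying near the ends of new blocks, or in excursions of length at least $L$, tends to zero.

The formula for word measures in Section 2.3 now shows that $\nu_{k+1}\to\nu_k$ weak\*. By (F1), we may therefore require that
$$
\bar d(\nu_k,\nu_{k+1})\le2^{-k},\qquad\Big|\log\frac{\nu_{k+1}[w]}{\nu_k[w]}\Big|\le2^{-k}\quad\big(w\in\mathcal L(\nu_k),\ |w|\le N_k^2\big).\tag{3.8}
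$$
Then $\nu_k$ converges to a Bernoulli process $\nu$ of entropy $h$.

Every tile of level $k+1$ is a concatenation of tiles of level $k$, so $\mathcal L(\nu_{k+1})\subset\mathcal L(\nu_k)$. Together with (3.8), this gives $\mathcal L(\nu)=\bigcap_k\mathcal L(\nu_k)$ and
$$
\big|\log\nu[w]-\log\nu_k[w]\big|\le2\qquad\big(w\in\mathcal L(\nu_k),\ |w|\le N_k^2\big).\tag{3.9}
$$

Each $u\in Y$ is the core of an excursion of length at least $L_0$. That excursion occurs in some tile of every level, so $Y\subset\mathcal L(\nu)$.

For each large $k$, a point of $\Sigma_\nu$ contains either a complete level-$k$ block or $L_k$ consecutive letters of an excursion. In the first case it contains all blocks of level $k-1$. These have at most four lengths, and their number tends to infinity by (3.7). In the second case one of its coordinates contains a Fibonacci subword of length at least $L_k/2$. A periodic point allows neither alternative for large $k$.

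Finally, suppose that the excursions are omitted. We may require that $\|a^{\sigma,j}/M'-\pi_k\|_1\le3\cdot2^{-k}$. Then the frequency of a fixed word $w$ in any level-$(k+1)$ block is $\nu_k[w]+O(2^{-k}+|w|/N_k)$. Word frequencies therefore converge uniformly on $\Sigma_\nu$, so $\Sigma_\nu$ is uniquely ergodic.

### 3.3. Measures of cylinders

A sequence sampled from $\nu_{k+1}$ comes with a decomposition into level-$k$ tiles. Let $\Phi(t_1,\dots,t_m)$ be the probability that the tiles $t_1,\dots,t_m\in\mathcal T_k$ occur consecutively, with $t_1$ starting at a given site. Put $P=\prod_i\pi_k(t_i)$.

**Lemma 3.3.** *The following hold, with $C$ independent of $k$.*

(a) $\Phi\le C^mP$.

(b) *If $\Phi>0$, then $\Phi\ge\Lambda_{k+1}^{-1}C^{-m}P$. Whether $\Phi>0$ depends only on the types of the $t_i$, with all non-retained types regarded as equal.*

(c) *If $m\le L_{k+1}$ and all the types are retained, then $\Phi\ge N_k^{-1}C^{-m}P$.*

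*Proof.* Write $(a)_j=a(a-1)\cdots(a-j+1)$, so that $(a/e)^j\le(a)_j\le a^j$ for $j\le a$. Consider a uniform ordering of a multiset $a$. The probability that $r$ given places carry given types, with multiplicities $r_\theta$, is
$$
\frac{\prod_\theta(a(\theta))_{r_\theta}}{(M')_r}.
$$
By (3.5), this is either zero or within a factor $(2e)^r$ of $\prod_\theta\pi_k(\theta)^{r_\theta}$. Each of the four multisets has probability at least $\frac18$. Tiles of non-retained type have the same weight under $\pi_k$ and $\pi_{k+1}$.

Fix the place of $t_1$ within its level-$(k+1)$ tile; there are at most $M'$ choices. The sequence then splits into groups lying in independent level-$(k+1)$ tiles. So this place contributes either zero, or $\Lambda_{k+1}^{-1}P$ up to a factor $C^m$. Since $M'\le2\Lambda_{k+1}$, we obtain (a) and (b).

In case (c), each multiset contains at least $m$ copies of each retained type. So all $M'-m+1\ge M'/2$ placements inside a single block contribute. It remains to note that $\Lambda_{k+1}\le18M'N_k$, by (3.6). ∎

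*Proof (of Proposition 3.2).* Only (3.4) remains. Let $w\in\mathcal L^n(\nu)$, where $N_k^2<n\le N_{k+1}^2$ and $k\ge1$. By (3.9) it suffices to estimate $\nu_{k+1}[w]$. Note that $k\to\infty$ as $n\to\infty$.

An occurrence of $w$ meets level-$k$ tiles $t_1,\dots,t_m$ in pieces $s_1,\dots,s_m$. Here $m\le n/L_k+2=o(n)$. Put $\tilde c_i=h|s_i|$ if $t_i$ is a block, and $\tilde c_i=c(s_i)$ otherwise. We claim that
$$
\sum_i\tilde c_i=I(w)+o(n).\tag{3.10}
$$
Let $u_i$ be the part of the core contained in $s_i$, taken to be empty when $t_i$ is a block. Then
$$
\sum_i\tilde c_i=hn+\sum_i\big(c(u_i)-h|u_i|\big)+O(m).
$$
For $1<i<m$ we have $|u_i|\le|s_i|/\sqrt{L_k}$, and if $m>1$ then $|u_1|\le\sqrt n$. So the terms with $i<m$ contribute $o(n)$. If $u_m$ is non-empty, it equals $u(w)$. Otherwise $u(w)$ is empty, lies in a block, or is some $u_i$ with $i<m$, and so it has length at most $2\sqrt n$. This proves (3.10).

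By (3.7) and Lemma 3.1(a), the complete tiles satisfy
$$
\prod_{1<i<m}\pi_k(t_i)=\exp\Big(-\sum_{1<i<m}\tilde c_i+o(n)\Big).\tag{3.11}
$$

*Upper bound.* Since $\mathcal T_k$ is a prefix code, $|s_1|$ determines all the pieces. So there are at most $n$ decompositions of $w$. Fix one, and fix whether each end tile is a block or an excursion.

For an end piece $s_i$ in a block, the possible tiles have total weight at most $1\le e^{-\tilde c_i+2hN_k}$. For an end piece in an excursion, Lemma 3.1(b) bounds the total weight, summed also over positions, by
$$
\sum_\ell(\ell+2)\ell^{-R}K\ell^{30}e^{-c(s_i)}\le Ce^{-\tilde c_i}.
$$
The sum over positions covers the case $m=1$, in which $t_1$ must be an excursion because $n>2N_k$. Lemma 3.3(a), (3.10) and (3.11) now give $\nu_{k+1}[w]\le e^{-I(w)+o(n)}$.

*Lower bound.* Fix an occurrence of $w$ with $\Phi(t_1,\dots,t_m)>0$. If an end tile is a block, we keep it; its weight is at least $e^{-CN_k}$.

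If an end tile is an excursion of length $\ell$, we let it range over the excursions of length $\min\{\ell,n^3\}$ supplied by Lemma 3.1(c). These are still level-$k$ tiles, and they show the same piece of $w$. Their total weight is at least $n^{-3R}e^{-\tilde c_i-K\sqrt n}$.

There are now two cases.

- If $n^3<L_{k+1}$, then Lemma 3.3(c) applies to every resulting sequence of tiles, and $N_k\le n$.
- If $n^3\ge L_{k+1}$, then the only changes of type replace non-retained types by non-retained types. So Lemma 3.3(b) applies, and $\Lambda_{k+1}\le36n^{3(R+2)}$ by (3.6).

In both cases, summing over the resulting sequences and using (3.10) and (3.11) gives $\nu_{k+1}[w]\ge e^{-I(w)+o(n)}$. ∎

### 3.4. The spectra of the measure

**Proposition 3.4.** *The first process $\nu$ of Proposition 3.2 is tempered and satisfies $f_\nu=f$ and $\tau_\nu=f^*$. The limit defining $\tau_\nu$ exists.*

*Proof.* Let $v$ be a subword of $w\in\mathcal L^n(\nu)$. If $u(w)$ meets $v$, then $u(v)$ is their intersection. Otherwise $|u(w)|\le n-|v|$, and $|u(v)|\le\sqrt n$ by (3.3). In either case
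$$
|I(w)-I(v)|\le C(n-|v|)+C\sqrt n,
$$
so $\nu$ is tempered.

*The multifractal spectrum.* Let $\alpha\in\operatorname{dom}f$. Fix one-sided mechanical sequences of slopes $f(\alpha)/\log b$ and $\alpha/A$, and fix the Fibonacci coordinate. Choose the non-zero letters freely. All the resulting points lie in $\Sigma_\nu^+$ and have local entropy $\alpha$, by (3.1) and (3.4). The uniform measure on them gives mass at most $be^{-nf(\alpha)}$ to each cylinder of length $n$. Hence $f_\nu(\alpha)\ge f(\alpha)$.

At most $e^{n(h+\epsilon)}$ words of length $n$ have measure at least $e^{-n(h+\epsilon)}$. So $f_\nu(h)\le h=f(h)$.

Now let $x\in\Sigma_\nu^+$ have local entropy $\alpha\ne h$. Suppose that $x$ has infinitely many letters outside $\mathcal Y$. If it has finitely many runs, then $|u(x_{[1,n]})|$ is bounded. If it has infinitely many, then (3.3) gives $|u(x_{[1,n]})|\le\sqrt{n+1}$ whenever a run starts at $n+1$. Either way, (3.4) forces $\alpha=h$, a contradiction.

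So $x$ has a tail $y$ whose prefixes lie in $Y$ and satisfy $c(y_{[1,n]})/n\to\alpha$. By (3.1), we have $y_{[1,n]}\in Y_{\alpha_n}$ with $\alpha_n\to\alpha$. In particular $\alpha\in\operatorname{dom}f$. The sets $Y_\beta$ with $|\beta-\alpha|\le\epsilon$ together contain at most
$$
C(n+1)^9\exp\Big(n\sup_{|\beta-\alpha|\le\epsilon}f(\beta)\Big)
$$
words of length $n$. Countable stability of Hausdorff dimension and upper semicontinuity of $f$ now give $f_\nu(\alpha)\le f(\alpha)$.

*The $L^q$-spectrum.* Put $S_n=\sum_{w\in\mathcal L^n(\nu)}\nu[w]^q$. The words of $Y_\alpha$ show that $S_n\ge e^{n(f(\alpha)-q\alpha)+o(n)}$ for each $\alpha\in\operatorname{dom}f$.

Conversely, write $w=w'u(w)w''$. By (3.3), all runs in $w'$ and $w''$ have length at most $\sqrt n$. By (3.4), a word of length $i\le n$ with this property has measure $e^{-hi+o(n)}$, so there are at most $e^{hi+o(n)}$ such words. Summing over $j=|u(w)|$ and the position of $u(w)$, and using (3.2), we get
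$$
S_n\le e^{o(n)}\sum_{j=0}^ne^{(n-j)(h-qh)}e^{-jf^*(q)}\le e^{-nf^*(q)+o(n)}.
$$
The last step uses $f^*(q)\le qh-f(h)=qh-h$. ∎

## 4. Uniform lifts of zero-entropy extensions

In this section we pass from a factor of full entropy to the whole system. The result is the following.

**Theorem 4.1.** *Let $(X,m,T)$ be a system of finite entropy, and let $V\colon X\to\mathcal A^{\mathbb Z}$ be a factor map onto a tempered process $\nu$ of the same entropy. Then there is an equivariant measurable map $D\colon X\to\{0,1\}^{\mathbb Z}$ such that $(V,D)$ is an isomorphism onto a uniform lift $\mu$ of $\nu$. If $\Sigma_\nu$ is uniquely ergodic, then so is $\Sigma_\mu$.*

We construct $D$ as a limit of maps $D_k$. Each stage reduces the number of binary words allowed over a given word of $\nu$. It also inserts random samples of the words allowed at the previous stage, so that none of them is too rare. Section 4.1 sets up the induction, Section 4.2 carries out the step, and Section 4.3 proves the estimates.

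### 4.1. Legal words

At stage $k$ we have an integer $n_k$. For each $v\in\mathcal L(\nu)$ of length $n_k$ or $n_k+1$, we have a non-empty set $\mathcal D_k(v)$ of binary words of length $|v|$.

A *$k$-cutting* of an interval is a partition into intervals, called *cells*, of lengths $n_k$ and $n_k+1$. Every interval of length at least $n_k^2$ has one. A binary word $z$ is *$k$-legal over $v$* if, for some $k$-cutting, $z_J\in\mathcal D_k(v_J)$ for every cell $J$. The same definition applies to bi-infinite sequences.

We maintain the following properties, with constants $\delta_k$ and $r_k$.

- **(J1)** $\mathcal D_k(v)$ is closed under changing the first letter, and $2\,\#\mathcal D_k(v)\le e^{\delta_kn_k}$.
- **(J2)** Suppose that $v$ and $v'$ have equal length and agree at all positions within distance $r_k$ of an interval $J$. Then each word of $\mathcal D_k(v)$ agrees on $J$ with some word of $\mathcal D_k(v')$.
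- **(J3)** There are equivariant measurable maps $C_k$ and $D_k$ such that $C_k(x)$ is a $k$-cutting of $\mathbb Z$ with respect to which $D_k(x)$ is $k$-legal over $V(x)$.

At stage $0$, take $n_0=1$, $\delta_0=3$ and $r_0=0$. Allow all binary words, cut $\mathbb Z$ into singletons, and put $D_0=0$. Write $\mu_k$ for the law of $(V,D_k)$.

The sum of $2^{-\#\text{cells}}$ over the $k$-cuttings of an interval is at most $1$. So by (J1),
$$
\text{at most }e^{\delta_k|v|}\text{ words are $k$-legal over }v.\tag{4.1}
$$

We will need to *trim* a legal sequence to a long interval $J$. To do so, keep the cells which leave at least $n_k^2$ positions of $J$ on each side, and refill the two remaining end intervals by a fixed rule. This gives a $k$-legal word on $J$, and changes only positions within $2n_k^2$ of its ends.

### 4.2. The inductive step

Put $p=p_k=2^{k+4}$. We choose a small $\eta>0$ and then a large integer $r=r_{k+1}$, and set
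$$
n_{k+1}=(p+p^2)r,\qquad\delta_{k+1}=2\delta_k/p .
$$

**Typical names.** Fix an increasing sequence of finite partitions $Q_k$ which generates the $\sigma$-algebra of $X$. The *name* of $x$ on an interval consists of the restrictions to that interval of $V(x)$, $C_k(x)$, $D_k(x)$ and the $Q_k$-itinerary of $x$.

A pair $(v,z)$ is *$\epsilon$-balanced* if every word of length at most $k$ occurs in it with frequency within $\epsilon$ of its $\mu_k$-measure.

The name process has the same entropy as $V$. By the Shannon–McMillan–Breiman theorem and the ergodic theorem, for large $r$ there is a set of *typical* names of length $r$ such that:

- their total measure is at least $1-\eta$;
- each $v\in\mathcal L^r(\nu)$ is the $V$-word of at most $e^{\eta r}$ of them;
- in each of them the pair $(V,D_k)$ is $2^{-k}$-balanced.

**Default words.** For each $v\in\mathcal L^r(\nu)$, fix a word $z(v)$ that is $k$-legal over $v$. If $\Sigma_\nu$ is uniquely ergodic, we can also make every pair $(v,z(v))$ be $3\cdot2^{-k}$-balanced, as follows.

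Call $v'\in\mathcal L^l(\nu)$ *good* if some $k$-legal word over it gives a $2^{-k}$-balanced pair. By the ergodic theorem and trimming, the good words have measure greater than $1-2^{-k-1}$ for a large fixed $l$. By unique ergodicity, when $r$ is large, in every $v\in\mathcal L^r(\nu)$ all but a proportion $2^{-k}$ of the subwords of length $l$ are good.

The same is then true along some residue class modulo $l$. Cut $v$ along that class, using two end pieces of length between $l$ and $2l$. Fill each good piece in a balanced way and the other pieces arbitrarily.

**Code words.** Put $s=\lceil4\eta r\rceil$, and let $\Psi$ be a map from typical names to $\{0,1\}^s$, to be chosen later. For a typical name $\zeta$, define a $k$-legal word $z(\zeta)$ over its $V$-word as follows.

Begin with $s$ cells of length $n_k$. Fill them by a fixed rule, and replace their first letters by the bits of $\Psi(\zeta)$, as (J1) permits. On the remaining interval, use the trimmed $D_k$-word of $\zeta$.

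Let $\mathcal S(v)$ consist of $z(v)$ and the words $z(\zeta)$ for which $\zeta$ has $V$-word $v$.

**The new legal words.** Split a word $v$ of length $n_{k+1}$ or $n_{k+1}+1$ into a *free segment*, of length $pr$ or $pr+1$, followed by $p^2$ *short segments* of length $r$. Let $\mathcal D_{k+1}(v)$ consist of the words which are $k$-legal on the free segment and belong to $\mathcal S(v_J)$ on each short segment $J$. In particular, $(k+1)$-legal words are $k$-legal.

If $p^2\eta\le\delta_k$ and $r$ is large, then (4.1) gives
$$
2\,\#\mathcal D_{k+1}(v)\le2e^{\delta_k(pr+1)}(e^{\eta r}+1)^{p^2}\le e^{\delta_{k+1}n_{k+1}}.
$$
The first letter can still be changed freely, so (J1) holds.

For (J2), keep the contents of the short segments which meet $J$, and of the $k$-cells in the free segment which meet $J$. Their $V$-words are unchanged, since they have length at most $r$. Refill the others arbitrarily.

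**The new maps.** Take a large integer $B$ and apply (F3) with height $Bn_{k+1}+n_{k+1}^2$. We obtain a base $F$ which is independent of the name on $[0,Bn_{k+1})$, and whose first $Bn_{k+1}$ levels have measure at least $1-\eta$.

Cut each interval between consecutive visits to $F$ into $B$ *regular* cells of length $n_{k+1}$, followed by further cells chosen by a fixed rule. This defines $C_{k+1}$. Let $G$ be the set of points for which a regular cell starts at $0$. Then
$$
m(G)\ge(1-\eta)/n_{k+1},
$$
and conditioning on $G$ does not change the law of the name on $[0,n_{k+1})$.

We define $D_{k+1}$ cell by cell.

- On a cell which is not regular, use a fixed legal word on the free segment and default words on the short segments.
- On a short segment of a regular cell, use $z(\zeta)$ if its name $\zeta$ is typical, and the default word otherwise.
- On the free segment of a regular cell, use the following random word. Take a stationary renewal cutting whose cell lengths are $n_k$ and $n_k+1$ with equal probability. Fill the cells inside the segment independently and uniformly from the corresponding sets $\mathcal D_k$, and trim.

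Since $m$ is non-atomic, the last word can be realised as a measurable function on $G$ having the stated conditional law given the name of the cell. We choose this function independently of $\Psi$. Property (J3) now holds.

### 4.3. Estimates and proof of Theorem 4.1

**Lemma 4.2.** *The parameters $\eta$, $r$ and $\Psi$ can be chosen so that:*

(a) *$D_{k+1}=D_k$ on $[-n_k,n_k]$ with probability at least $1-2/p_k$;*

(b) *$\mu_{k+1}[w]\ge(1-2/p_k)\mu_k[w]$ whenever $|w|\le n_k$;*

(c) *some function of $(V,D_{k+1})_{[-r,r]}$ gives the atom of $Q_k$ containing $x$, with probability at least $1-2/p_k$.*

*Proof.* Call a position *inner* if it lies in a short segment of a regular cell, at distance more than $sn_k+3n_k^2$ from both ends of the segment. The origin is inner with probability at least
$$
(1-\eta)\frac p{p+1}\big(1-O(\eta n_k)-o(1)\big)\qquad(r\to\infty).
$$
If the origin is inner and its segment has a typical name, then $D_{k+1}=D_k$ on $[-n_k,n_k]$.

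Condition on the origin being at a given inner position. The name of its segment is then typical with probability at least $1-\eta$. It is typical and shows $w$ at the origin with probability at least $\mu_k[w]-\eta$. Only finitely many words have length at most $n_k$, so (a) and (b) hold for small $\eta$, large $r$ and any $\Psi$.

For (c), call $(i,\zeta)$ a *candidate* if $-r<i\le0$, the name $\zeta$ is typical with $V$-word $V(x)_{[i,i+r)}$, and
$$
D_{k+1}(x)_{i+jn_k}=\Psi(\zeta)_j\qquad(0\le j<s).\tag{4.2}
$$
Suppose that the origin lies in a short segment of a regular cell with typical name. The start and name of this segment form a candidate, which we call the true one. If it is the only candidate, it reveals the atom of $Q_k$.

Choose the bits of $\Psi$ independently and uniformly. Fix $x$ and a pair $(i,\zeta)$ other than the true one. The left side of each equation in (4.2) either does not depend on $\Psi$, or is a single bit of $\Psi$. It cannot be the bit on the right side. Otherwise a segment with name $\zeta$ would start at $i$, and $(i,\zeta)$ would be the true pair.

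View the equations as edges of a graph whose vertices are the bits, together with one vertex for the constants. This graph has no loops, and at least $s$ of its vertices are incident to an edge. So a spanning forest has at least $s/2$ edges. The corresponding equations are linearly independent over $\mathbb F_2$, and hence (4.2) has probability at most $2^{-s/2}$.

There are at most $re^{\eta r}$ pairs to consider, and $re^{\eta r}2^{-s/2}\to0$. Averaging over $x$ gives a choice of $\Psi$ for which (c) holds. ∎

For $k\ge1$, let $\ell_k=p_{k-1}r_k/2$. This is half the length of the free segment of a regular cell at stage $k$. We may assume that $\ell_k$ increases to infinity.

**Lemma 4.3.** *Let $\ell_k<n\le\ell_{k+1}$, let $y\in\Sigma_\nu$, and let $z$ be $k$-legal over $y$. Then*
$$
\mu_{k+1}\big[(y,z)_{[1,n]}\big]\ge e^{-o(n)}\,\nu\big[y_{[1,n]}\big],
$$
*uniformly in $k$, $y$ and $z$.*

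*Proof.* Put $v^+=y_{[1-r_k,\,n+r_k]}$. Consider a regular cell of stage $k+1$. If $r_{k+1}$ is large, its free segment contains at least $\ell_{k+1}/2$ windows of length $n$ at distance at least $4n_k^2$ from both ends. Fix such a window. Conditionally on $G$, the word $v^+$ appears around it with probability $\nu[v^+]$.

Condition further on any name for which this happens. The interval $[1,n]$ meets $j\le n/n_k+2$ cells of the cutting of $z$. The random cutting reproduces these cells at our window with probability at least $2^{-j}/(n_k+1)$. By (J2), each of them has an allowed filling which agrees with $z$ on the window. These cells are not affected by trimming. So by (J1), the window shows $z_{[1,n]}$ with conditional probability at least
$$
\frac{e^{-\delta_k(n+2n_k)}}{n_k+1}.
$$
Summing over the windows, and using $m(G)\ge1/(2n_{k+1})$, we obtain
$$
\mu_{k+1}\big[(y,z)_{[1,n]}\big]\ge\frac{e^{-\delta_k(n+2n_k)}}{8(p_k+1)(n_k+1)}\,\nu[v^+].
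$$
Since $n>\ell_k$, we have
$$
p_k\le4n,\qquad n_k\le2(p_{k-1}+1)n,\qquad\delta_kn_k\le5\delta_{k-1}n,\qquad r_k\le2n/p_{k-1}.
$$
As $\delta_k\to0$, the fraction is at least $e^{-o(n)}$. As $r_k=o(n)$ and $\nu$ is tempered, $\nu[v^+]\ge e^{-o(n)}\nu[y_{[1,n]}]$. ∎

*Proof (of Theorem 4.1).* We have $\sum_k2/p_k=\frac14$. By Lemma 4.2(a) and the Borel–Cantelli lemma, $D_k$ converges almost surely to an equivariant map $D$. Let $\mu$ be the law of $(V,D)$, so that $\mu_k\to\mu$.

Outside a set of measure $2/p_k$, the maps $D$ and $D_{k+1}$ agree on $[-n_{k+1},n_{k+1}]$. By Lemma 4.2(c), the partition $Q_k$ is therefore determined by $(V,D)$ up to probability $4/p_k$. Since the $Q_k$ increase and generate, $(V,D)$ is an isomorphism.

Let $w=(v,z)\in\mathcal L^n(\mu)$, with $\ell_k<n\le\ell_{k+1}$. Then $\mu_j[w]>0$ for some $j>k$. Since $D_j$ is $k$-legal, Lemma 4.3 applies to $w$. As $n\le n_{k+1}$, Lemma 4.2(b) applies at every later stage. Hence
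$$
\nu[v]\ge\mu[w]\ge\tfrac34\,\mu_{k+1}[w]\ge e^{-o(n)}\nu[v],
$$
so $\mu$ is a uniform lift of $\nu$.

Finally, suppose that $\Sigma_\nu$ is uniquely ergodic, and let $z\in\mathcal D_{k+1}(v)$. The free segment occupies a proportion $O(1/p_k)$ of $(v,z)$. On each short segment, the pair differs from a $3\cdot2^{-k}$-balanced pair in a proportion $O(1/p_k)$ of positions, by the choice of $\eta$ and $r$.

So any fixed word $w$ has frequency $\mu_k[w]+o(1)$ in $(v,z)$, uniformly as $k\to\infty$. Every word of $\mathcal L(\mu)$ is a subword of a concatenation of such pairs. Word frequencies therefore converge uniformly on $\Sigma_\mu$, which is thus uniquely ergodic. ∎

## 5. Proofs of the main results

We now combine the two constructions.

*Proof (of Theorem A).* Let $\nu$ be the first process of Proposition 3.2. By (F2) it is a factor of $X$, and by Proposition 3.4 it is tempered. Theorem 4.1 gives a uniform lift $\hat\mu$ of $\nu$ which is isomorphic to $X$.

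By Lemma 2.2(a) and Proposition 3.4, the process $\hat\mu$ is tempered and has the required spectra. Its support factors onto $\Sigma_\nu$, so it has no periodic points. The support has topological entropy $-f^*(0)=\max f<\log d$. By (F4) it is conjugate to a subshift on $d$ letters, and by Lemma 2.2 this conjugacy preserves both spectra. ∎

*Proof (of Corollary B).* Assume (1). Concavity follows from Hölder's inequality, and clearly $\tau(1)=0$. The Shannon–McMillan–Breiman theorem gives $e^{nh+o(n)}$ words of measure $e^{-nh+o(n)}$, so $\tau(q)\le h(q-1)$.

For $t\ge1$ and $x_i\ge0$ we have $\sum x_i^t\le(\sum x_i)^t$, and hence $\tau(tq)\ge t\tau(q)$. So if $q\alpha-\tau(q)<0$ for some $q$, then letting $t\to\infty$ gives $\tau^*(\alpha)=-\infty$. This proves (2).

Assume (2), and put $f=\tau^*$. This function is upper semicontinuous, so its domain $\{f\ge0\}$ is closed. Taking $q=1$ gives $f(\alpha)\le\alpha$. Taking $q=-1$ gives $\alpha\le-\tau(-1)$ on the domain. So $f$ is admissible. The inequality $\tau(q)\le h(q-1)$ gives $f(h)=h$. Since $f^*=\tau$ by concave duality, Theorem A provides the required process. ∎

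*Proof (of Corollary C).* Apply Theorem A to $f(\alpha)=g(\alpha/\log d)\log d$, and push the one-sided measure forward by $x\mapsto\sum_{i\ge1}x_id^{-i}$.

The support has no fixed points, so strings of the digit $0$ and of the digit $d-1$ have bounded length. The coding map is therefore bi-Lipschitz on $\Sigma_\mu^+$ for the metric with scales $d^{-n}$. Bi-Lipschitz maps preserve local dimensions, Hausdorff dimension and $L^q$-spectra. Changing scales from $e^{-n}$ to $d^{-n}$ divides each of these by $\log d$. ∎

*Proof (of Theorem D).* If $h>0$, let $\nu$ be the second process of Proposition 3.2, which is a factor of $X$ by (F2). If $h=0$, let $\nu$ be the process on one letter. In both cases $\Sigma_\nu$ is uniquely ergodic and $-\log\nu[w]=h|w|+o(|w|)$, so $\nu$ is tempered.

Theorem 4.1 gives a process isomorphic to $X$ with the same two properties. Its support is minimal, since the unique invariant measure has full support. The support is also infinite and has topological entropy $h$. We conclude by (F4) and Lemma 2.2(b). ∎

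## 6. Examples

We finish with three illustrations.

**Example 6.1.** Let $\mathcal C$ be the middle-third Cantor set. Put $g(\alpha)=\alpha/2$ on $\mathcal C$, put $g(\frac12)=\frac12$, and put $g=-\infty$ elsewhere. By Corollary C, the doubling map has an invariant measure, with Bernoulli natural extension, whose set of finite local dimensions is exactly $\mathcal C\cup\{\frac12\}$. The conjugate of its $L^q$-spectrum is $\min\{\alpha,\frac12\}$ on $[0,1]$. Within this interval, the multifractal formalism holds only at $0$, $\frac12$ and $1$.

**Example 6.2.** A biased coin with parameter $p$ has $\tau(q)=-\log(p^q+(1-p)^q)$ and satisfies the multifractal formalism. By Theorem A, every system of the same entropy has a generator on three letters with the same two spectra. This includes non-Bernoulli $K$-systems and systems with a rotation factor. In the other direction, Theorem D gives the coin itself a generator for which every point has the same local entropy.

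**Example 6.3.** For a sufficiently well approximable angle, the Sturmian coding of a rotation has arbitrarily long words $w$ with $0<\mu[w]<e^{-|w|^2}$. Its $L^q$-spectrum is then $-\infty$ for every $q<0$. Theorem D gives the same rotation a strictly ergodic binary coding whose $L^q$-spectrum vanishes identically.
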